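\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Open Problem}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\der}{der}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Support Lower Bounds for Vanishing X-rays\\ and the Number of Bases}
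\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An X-ray of a finite set records how many of its points lie on each line in a given direction.
A basic question of discrete tomography asks how large two distinct sets must be if their X-rays agree in \(m\) directions.
With arbitrary real directions in the plane, \(m\) points suffice.
Very recently, Alpers proved that lattice directions force \(\Omega(m^2)\) points.

We prove a lower bound that adapts to the given directions, in every dimension \(d\).
If \(B\) of the \(d\)-tuples of lattice directions are bases of \(\R^d\), then the sets have \(\Omega_d(B)\) points.
The same holds for directions over any fixed number field.
The method also gives the following results.
\begin{itemize}
\item Lattice directions in general position force \(\Omega_d(m^d)\) points.
For \(d \geq 3\), this gains a factor \(m\) over the bound that comes from convexity.
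\item For a product of linear forms over a fixed number field, the partial derivatives span a space of dimension \(\Theta_d(B)\).
The lower bound holds for every nonzero multiple of the product.
\item For every choice of directions, our bound has the best order that can be deduced from divisibility of the first nonzero moment form.
\end{itemize}
We do not determine the exact order for X-rays.
For balanced directions, a gap of one factor \(m\), up to logarithms, remains in each dimension.
\end{abstract}

\section{Introduction}

Discrete tomography studies the recovery of a finite set from its line sums.
The obstructions to recovery are pairs of distinct sets with the same line sums, called \emph{switching components}.
It is convenient to subtract the two indicator functions, and then to allow arbitrary weights.

\begin{definition}
Let \(X = (v_1, \ldots, v_m)\) be pairwise nonparallel nonzero vectors that span \(\R^d\).
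A nonzero, finitely supported function \(f : \R^d \to \C\) is \emph{\(X\)-null} if it sums to zero along every line parallel to some \(v_i\).
\end{definition}

If an \(n\)-point set shares its X-rays with another finite set, then there is an \(X\)-null function supported on at most \(2n\) points.
Hence, a lower bound on supports is a uniqueness theorem.
The question we study is how the least support depends on \(X\).

One approach uses convexity.
For primitive lattice vectors \(v_i\), an \(X\)-null function on \(\Z^d\) is a Laurent polynomial divisible by \(\prod_i (x^{v_i} - 1)\), see~\cite{HT}.
So the convex hull of its support has the zonotope of \(X\) as a Minkowski summand, and has at least as many vertices as the zonotope.
Call \(X\) \emph{in general position} if every \(d\) of its vectors are independent.
The zonotope then has \(2\sum_{i<d}\binom{m-1}{i} = \Theta_d(m^{d-1})\) vertices.

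Convexity does not distinguish rational directions from real ones.
In the real plane its bound \(2m\) is exact, as alternating signs on a regular \(2m\)-gon show.
To go further in the plane, one must use arithmetic.

\subsection{Previous Work}

R\'enyi~\cite{Renyi} and Heppes~\cite{Heppes} proved that any \(m+1\) directions determine every set of \(m\) points.
Matou\v{s}ek, P\v{r}\'iv\v{e}tiv\'y and \v{S}kovro\v{n}~\cite{MPS} studied how many points can be recovered when the directions are chosen well.
For suitable lattice directions in \(\Z^d\), Alpers and Larman~\cite{AL} found switching components of size \(O(m^{d+1+\varepsilon})\).
Alpers and Tijdeman~\cite{AT} connected switching components with the Prouhet--Tarry--Escott problem.

The closest earlier work is the following theorem.

\begin{theorem}[Alpers~\cite{Alpers}]
\label{thm:alpers}
If \(X\) consists of \(m\) lattice directions, then every \(X\)-null function on \(\Z^d\) has support of size at least \(\frac{2}{9} m^2 - O(m \log m)\).
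\end{theorem}

Alpers projects to the plane, and bounds the catalecticant ranks of a binary form by a \(2\)-adic argument.
The bound is therefore quadratic in every dimension.
For general position, it matches the order of the convexity bound when \(d = 3\), and is weaker when \(d > 3\).

\subsection{Our Results}

Let \(B(X)\) be the number of \(d\)-element sets of indices whose vectors form a basis.
In the plane \(B(X) = \binom m2\), and in general position \(B(X) = \binom md\).
Our main result is that this count governs the lower bound for all directions.

\begin{theorem}
\label{thm:main}
Suppose the coordinates of the vectors of \(X\) lie in a real number field of degree \(r\).
Then every \(X\)-null function \(f\) satisfies
\[ \abs{\supp f} \geq 2^{-3rd^2} B(X). \]
\end{theorem}

The case \(r = 1\) covers lattice directions, and larger \(r\) covers the directions in cyclotomic quasicrystals.
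No assumption is made on the points of the support.

Call a list of \(m\) nonzero vectors in a \(d\)-dimensional space \emph{balanced} if each subspace of dimension \(j\) contains at most \(jm/d\) of them.
Lists in general position are balanced.
For balanced lattice directions, we obtain a better constant.

\begin{theorem}
\label{thm:balanced}
If \(X\) is a balanced list of \(m\) lattice directions in \(\R^d\), then every \(X\)-null function \(f\) satisfies
\[ \abs{\supp f} \geq \left( \prod_{i=1}^d \frac{i}{2^i - 1} \right) \left( \frac md \right)^d - O_d\bigl(m^{d-1} \log m\bigr). \]
\end{theorem}

\begin{corollary}
Every \(n\)-point subset of \(\R^d\) is determined, among finite sets, by its X-rays in any \(C_d\, n^{1/d}\) lattice directions in general position.
\end{corollary}

Both theorems come from a statement about partial derivatives.
For a formal power series \(E\), let \(\der(E)\) be the dimension of the space spanned by \(E\) and its partial derivatives of all orders.
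The \emph{first form} of \(E \neq 0\) is its nonzero homogeneous component of least degree.
Put
\[ L_X(z) = \prod_{i=1}^m \ip{v_i, z}. \]
The number \(\der(L_X)\) is the dimension of the apolar algebra of \(L_X\), an object studied in~\cite{DFP}.
We determine its order, and we allow repeated vectors.

\begin{theorem}
\label{thm:der}
Let \(K \subseteq \C\) be a number field of degree \(r\), and let \(X\) be any list of nonzero vectors spanning \(K^d\).
\begin{enumerate}
\item If \(E \in \C[[z_1, \ldots, z_d]]\) is nonzero and \(L_X\) divides its first form, then \(\der(E) \geq 2^{-3rd^2} B(X)\).
\item We have \(\der(L_X) \leq (2d)^d B(X)\).
Moreover, there is a sum of at most \((2d)^d B(X)\) exponentials \(c_p e^{\ip{p,z}}\), with \(p \in K^d\), whose first form is \(L_X\).
\end{enumerate}
\end{theorem}

The dependence on the field cannot be removed.
The form \(\operatorname{Re}(z_1 + iz_2)^m\) is a product of \(m\) distinct real linear forms, but its derivatives span a space of dimension \(2m\).

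Our results fall short of the exact order for X-rays.
In Section~\ref{sec:upper}, we give balanced lattice directions with a switching component of size \(O_d(m^{d+1}\log^d m)\), and we do not close this gap.
In particular, we do not improve Theorem~\ref{thm:alpers} in the plane.
Part 2 of Theorem~\ref{thm:der} shows that a bound of larger order must use more than the divisibility of the first form.

\subsubsection*{Our Method}

We certify that a support is large by exhibiting a nonsingular matrix of moments.
Such a matrix exists once a single monomial of the first form dominates the others \(2\)-adically.
Its size is the number of divisors of this monomial.
So the task is to find coordinates in which the dominant monomial has large exponents.

This plan is due to Alpers~\cite{Alpers} for binary forms over \(\Q\).
We take three ingredients from that work: balancing the directions modulo \(2\), controlling factorials by Legendre's formula, and isolating one term of a Hankel determinant.
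We add three steps.
First, we balance in any dimension, using a lattice that maximizes a potential, as in the usual proofs of semistable reduction~\cite{Langton}.
Second, we bound the loss from factorials by the logarithm of the rank we are estimating, so the degree of the cofactor plays no role.
Third, we split an arbitrary list into balanced pieces by its Harder--Narasimhan filtration, and charge each piece only for its own loss.
The last step is what avoids logarithmic factors in Theorem~\ref{thm:main}.

\subsubsection*{Organization}
Section~\ref{sec:prelims} reduces supports to derivatives and describes the certificate.
Section~\ref{sec:balanced} treats balanced lists, and Section~\ref{sec:general} treats arbitrary lists.
The upper bounds and two open problems appear in Section~\ref{sec:upper}.

\section{Preliminaries}
\label{sec:prelims}

We use multi-index notation, and \(\ip{p,z} = \sum_k p_k z_k\) is bilinear.
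We always write a power series as
\[ E(z) = \sum_\beta h(\beta) \frac{z^\beta}{\beta!}. \]
The derivative \(\partial^\beta E\) has coefficients \(\gamma \mapsto h(\beta + \gamma)\).
Hence, \(\der(E)\) is the rank of the Hankel matrix \((h(\beta+\gamma))_{\beta,\gamma}\).

By the chain rule, \(\der(E)\) is invariant under invertible linear substitutions.
If \(b_1, \ldots, b_d\) is a basis and we take \(\ip{b_k, z}\) as new variables, then the coefficients of \(\ip{v,z}\) become the coordinates of \(v\) in this basis.
So we may change the basis freely.
We may also rescale the vectors of \(X\).

\subsection{Valuations}

Fix a valuation \(\nu : \C \to \R \cup \{\infty\}\) extending the \(2\)-adic valuation of \(\Q\).
Its restriction to a number field \(K\) of degree \(r\) is discrete.
Let \(R\) be its valuation ring in \(K\), and let \(\pi\) be a uniformizer.
Then \(\nu(\pi) = 1/\rho\) for an integer \(\rho \leq r\), and the residue field \(R/\pi R\) has \(Q \leq 2^r\) elements.
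For \(K = \Q\), we have \(\rho = 1\) and \(Q = 2\).

Let \(s(\beta)\) be the total number of ones in the binary expansions of the entries of \(\beta\).
Legendre's formula, and the fact that a number with \(k\) binary ones is at least \(2^k - 1\), give
\begin{equation}
\label{eq:legendre}
\nu(\beta!) = \abs{\beta} - s(\beta), \qquad 0 \leq s(\beta) \leq \log_2 \prod_j (\beta_j + 1).
\end{equation}

\subsection{From Supports to Derivatives}

The following reduction is standard, see~\cite{AT, Alpers} for its formulation in terms of moments.

\begin{lemma}
\label{lem:reduce}
Let \(f\) be \(X\)-null, and put \(E(z) = \sum_p f(p) e^{\ip{p,z}}\).
Then \(E \neq 0\), the first form of \(E\) is divisible by \(L_X\), and \(\der(E) \leq \abs{\supp f}\).
\end{lemma}

\begin{proof}
Distinct exponentials are linearly independent, so \(E \neq 0\).
Every derivative of \(E\) is a combination of the same exponentials, which bounds \(\der(E)\).

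If \(\ip{v_i, z} = 0\), then \(p \mapsto e^{\ip{p,z}}\) is constant on lines parallel to \(v_i\), so \(E(z) = 0\).
Thus, every homogeneous component of \(E\) is divisible by \(\ip{v_i, z}\).
These linear forms are pairwise coprime, so their product divides it too.
\end{proof}

Hence, Theorem~\ref{thm:main} follows from part 1 of Theorem~\ref{thm:der}.

\subsection{Our Method for Derivative Lower Bounds}

Split the variables into \(t\) blocks, and write \(\beta = (\beta^{(1)}, \ldots, \beta^{(t)})\).
Define
\[ \deg \beta = \bigl(\abs{\beta^{(1)}}, \ldots, \abs{\beta^{(t)}}\bigr) \in \Z^t. \]
Order \(\Z^t\) as follows.
A vector with a smaller sum comes first.
Among two vectors with the same sum, the one that is larger in their last differing entry comes first.
This total order \(\prec\) is compatible with addition.

For \(E \neq 0\), let \(\delta\) be the least degree of a monomial of \(E\), and let \(\low(E)\) be the part of \(E\) of degree \(\delta\).
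It is a part of the first form of \(E\), and \(\low(EE') = \low(E)\low(E')\).

Given \(\lambda \in \R^d\), put \(w(\beta) = \nu(h(\beta)) + \ip{\lambda, \beta}\).
An exponent is \emph{dominant} if it has degree \(\delta\), and minimizes \(w\) among the exponents of degree \(\delta\).

\begin{lemma}
\label{lem:certificate}
For every \(E \neq 0\), every choice of blocks and every \(\lambda\), some dominant exponent \(\alpha\) satisfies \(\der(E) \geq \prod_j (\alpha_j + 1)\).
\end{lemma}

\begin{proof}
Let \(\alpha\) be the lexicographically least dominant exponent.
Let \(I = \{\beta : 0 \leq \beta \leq \alpha\}\) and \(N = \abs{I} = \prod_j(\alpha_j+1)\).
The matrix \((h(\alpha + \beta - \gamma))_{\beta, \gamma \in I}\) is a submatrix of the Hankel matrix, up to the order of its columns.
We show that it is nonsingular.

Consider a permutation \(\sigma \neq \mathrm{id}\) of \(I\) whose term in the determinant is nonzero, and put \(\eta_\beta = \alpha + \beta - \sigma(\beta)\).
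Then
\[ \sum_{\beta \in I} \eta_\beta = N\alpha. \]
Each \(h(\eta_\beta)\) is nonzero, so \(\deg \eta_\beta \succeq \delta\).
These degrees sum to \(N\delta\), so they all equal \(\delta\).
Therefore, \(w(\eta_\beta) \geq w(\alpha)\) for every \(\beta\).

The exponents \(\eta_\beta\) are not all equal to \(\alpha\), and their mean is \(\alpha\).
So one of them is lexicographically smaller than \(\alpha\), and for this one the inequality is strict.
Consequently,
\[ \nu\Bigl(\prod_\beta h(\eta_\beta)\Bigr) = \sum_\beta w(\eta_\beta) - N\ip{\lambda,\alpha} > N \nu(h(\alpha)). \]
The diagonal term \(h(\alpha)^N\) thus has strictly smaller valuation than every other term.
Hence, the determinant is nonzero.
\end{proof}

\section{Lower Bounds for Balanced Directions}
\label{sec:balanced}

In this section, \(Y\) is a balanced list of \(n\) nonzero vectors in \(K^e\), and \(\mu = n/e\).
Repetitions are allowed.
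We first choose coordinates, for which we need the matroid partition theorem.

\begin{fact}[Edmonds~\cite{Edmonds}]
\label{fact:edmonds}
If every sublist of rank \(k\) in a finite list of vectors has at most \(nk\) members, then the list can be partitioned into \(n\) independent sublists.
\end{fact}

Say that \(y \in R^e\) has \emph{type \(j\)} if \(y_j\) is a unit, and \(y_k \in \pi R\) for all \(k > j\).

\begin{lemma}
\label{lem:flag}
After a change of basis and a rescaling of its vectors, every vector of \(Y\) has a type, and the number \(a_j\) of vectors of type \(j\) satisfies
\[ a_j \geq \mu\, \frac{i\,(Q-1)}{Q^i - 1}, \qquad \text{where } i = e - j + 1. \]
\end{lemma}

\begin{proof}
A \emph{lattice} \(\Lambda\) is the \(R\)-span of a basis of \(K^e\).
Let \(\vol(\Lambda)\) be \(\rho\) times the valuation of the determinant of this basis, and let \(\ord_\Lambda(y) = \max\{k : y \in \pi^k \Lambda\}\).
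Consider the integer
\[ \Phi(\Lambda) = e \sum_{y \in Y} \ord_\Lambda(y) + n \vol(\Lambda). \]

We claim that \(\Phi\) is bounded above.
Repeat every vector of \(Y\) exactly \(e\) times.
As \(Y\) is balanced, Fact~\ref{fact:edmonds} partitions the new list into \(n\) independent sublists.
There are \(ne\) vectors in total, so every sublist is a basis.
For a basis \(y_1, \ldots, y_e\) and any lattice \(\Lambda\), we have
\[ \sum_k \ord_\Lambda(y_k) + \vol(\Lambda) \leq \rho\, \nu(\det(y_1, \ldots, y_e)). \]
Summing over the \(n\) bases proves the claim.

Choose \(\Lambda\) maximizing \(\Phi\), and rescale so that \(\ord_\Lambda(y) = 0\) for all \(y \in Y\).
Rescaling changes \(\Phi\) by a constant, so \(\Lambda\) is still a maximizer.
Let \(W\) be a \(k\)-dimensional subspace of \(\Lambda/\pi\Lambda\), and suppose that \(n_W\) vectors of \(Y\) reduce into \(W\).
The preimage \(\Lambda' \subseteq \Lambda\) of \(W\) is a lattice with \(\vol(\Lambda') = \vol(\Lambda) + e - k\).
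Moreover, \(\ord_{\Lambda'}(y)\) is \(0\) if \(y\) reduces into \(W\), and is \(-1\) otherwise.
So
\[ 0 \geq \Phi(\Lambda') - \Phi(\Lambda) = -e(n - n_W) + n(e-k) = e\, n_W - nk. \]
That is, \(n_W \leq \mu k\) for every \(W\).

Now, we build a flag \(0 = W_0 \subset \cdots \subset W_e = \Lambda/\pi\Lambda\) greedily.
Given \(W_{j-1}\), at least \(\mu i\) vectors reduce outside it, where \(i = e-j+1\).
Exactly \((Q^i-1)/(Q-1)\) subspaces of dimension \(j\) contain \(W_{j-1}\), and each of these vectors reduces into one of them.
Let \(W_j\) be one that receives the most.

Finally, lift a basis adapted to this flag to a basis of \(\Lambda\).
In this basis, the vectors reducing into \(W_j \setminus W_{j-1}\) are exactly those of type \(j\).
\end{proof}

We use these coordinates, a single block, and the weights
\begin{equation}
\label{eq:lambda}
\lambda_k = -\frac{k}{\rho e} \qquad (1 \leq k \leq e).
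\end{equation}
The next statement locates the dominant exponents of any multiple of \(L_Y\).

\begin{lemma}
\label{lem:dominant}
Let \(A\) be a nonzero homogeneous polynomial divisible by \(L_Y\).
Let \(\alpha\) be a dominant exponent of \(A\), and put \(N = \prod_j (\alpha_j + 1)\).
Then
\begin{equation}
\label{eq:exponents}
\alpha_j \geq a_j - \rho e \log_2 N \qquad (1 \leq j \leq e).
\end{equation}
Consequently, \(N \geq 2^{-2re^2} \mu^e\).
\end{lemma}

\begin{proof}
Give a term \(cz^\beta\) the weight \(\nu(c) + \ip{\lambda,\beta}\), which is additive under multiplication.
Consider \(\ip{y,z}\) for a vector \(y\) of type \(j\).
Its \emph{main} term \(y_jz_j\) has weight \(\lambda_j\).
Every other term has weight at least \(\lambda_j + \frac1{\rho e}\).
For \(k<j\), this is because \(\nu(y_k) \geq 0\).
For \(k>j\), the weight is at least \(\frac1\rho - \frac{k}{\rho e} \geq 0\), whereas \(\lambda_j + \frac{1}{\rho e} \leq 0\).

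Write \(A = L_Y H\), and let \(q = \deg A\).
Let \(cz^\gamma\) be a term of \(H\) of least weight, and let \(\omega\) be this weight plus \(\ip{\lambda, a}\), where \(a = (a_1, \ldots, a_e)\).
Expand \(A\) by choosing one term from \(H\) and one term from each linear factor.
A product that avoids the main term in \(\ell\) factors has weight at least \(\omega + \frac{\ell}{\rho e}\).
If its exponent is \(\beta\), then \(\ell \geq a_j - \beta_j\) for every \(j\).
So the weight \(u(\beta)\) of the term of \(A\) with exponent \(\beta\) satisfies
\begin{equation}
\label{eq:u}
u(\beta) \geq \omega + \frac{a_j - \beta_j}{\rho e}.
\end{equation}
Exactly one product with \(\ell = 0\) contributes to the exponent \(a + \gamma\).
Its weight is \(\omega\), and all other contributions have larger weight.
Hence, \(u(a+\gamma) = \omega\).

The coefficient of \(z^\beta\) in \(A\) is \(h(\beta)/\beta!\).
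So~\eqref{eq:legendre} gives \(w(\beta) = u(\beta) + q - s(\beta)\).
Since \(\alpha\) is dominant,
\[ u(\alpha) + q - s(\alpha) = w(\alpha) \leq w(a+\gamma) \leq \omega + q. \]
Thus, \(u(\alpha) - \omega \leq s(\alpha) \leq \log_2 N\).
Together with~\eqref{eq:u}, this proves~\eqref{eq:exponents}.

For the last claim, note that \((Q^i-1)/(Q-1) \leq 2Q^{i-1}\), and that \(i/Q^{i-1}\) is nonincreasing in \(i\).
So Lemma~\ref{lem:flag} gives \(a_j \geq \mu e/(2Q^{e-1})\).
Put \(x = \mu/(4\rho Q^{e-1})\), so that \(a_j \geq 2\rho e x\).
There are two cases.
\begin{itemize}
\item If \(\log_2 N \leq x\), then~\eqref{eq:exponents} gives \(\alpha_j \geq x\) for every \(j\), so \(N \geq x^e\).
\item If \(\log_2 N > x\), then \(N > (2^{x/e})^e \geq (x/e)^e\).
\end{itemize}
In both cases, \(N \geq (x/e)^e\).
Using \(e \leq 2^{e-1}\), \(\rho \leq 2^{r-1}\) and \(Q \leq 2^r\), we get \(4e\rho Q^{e-1} \leq 2^{e + re} \leq 2^{2re}\).
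Hence, \(x/e \geq 2^{-2re}\mu\), as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Take \(K = \Q\), \(Y = X\) and \(e = d\), and let \(E\) be the series from Lemma~\ref{lem:reduce}.
Use the coordinates of Lemma~\ref{lem:flag} and the weights~\eqref{eq:lambda}.
Lemma~\ref{lem:certificate} gives a dominant exponent \(\alpha\) of the first form, with \(\abs{\supp f} \geq N = \prod_j(\alpha_j+1)\).

If \(N \geq m^d\), we are done.
Otherwise,~\eqref{eq:exponents} gives \(\alpha_j \geq a_j - d^2 \log_2 m\).
By Lemma~\ref{lem:flag}, \(a_j \geq \frac md \cdot \frac{i}{2^i-1}\) for \(i = d-j+1\).
Multiplying these bounds completes the proof.
\end{proof}

\begin{remark}
For \(d = 2\), the proof of Lemma~\ref{lem:flag} gives \(m/3 \leq a_1 \leq m/2\) and \(a_2 = m - a_1\).
So \(a_1a_2 \geq \frac29 m^2\), and we recover the constant of Theorem~\ref{thm:alpers}.
\end{remark}

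\section{Lower Bounds for Arbitrary Directions}
\label{sec:general}

Now, let \(X\) be any list of nonzero vectors spanning \(K^d\).
We split it into balanced pieces, by the usual construction of a Harder--Narasimhan filtration.

\begin{construction}
\label{cons:filtration}
Start with \(F_0 = 0\).
As long as \(F_{i-1} \neq K^d\), choose a subspace \(F_i \supsetneq F_{i-1}\) maximizing \(\mu_i = n_i/e_i\), where
\begin{itemize}
\item \(n_i\) is the number of vectors of \(X\) in \(F_i \setminus F_{i-1}\), and
\item \(e_i = \dim F_i - \dim F_{i-1}\).
\end{itemize}
These \(n_i\) vectors are said to have \emph{level} \(i\).
Let \(Y_i\) be the list of their images in \(F_i/F_{i-1}\).
Stop when \(F_t = K^d\).
\end{construction}

\begin{lemma}
\label{lem:bases}
Each \(Y_i\) is balanced, and \(\mu_1 \geq \cdots \geq \mu_t \geq 1\).
Moreover,
\[ \prod_{i=1}^t \mu_i^{e_i} \leq B(X) \leq \frac{d^d}{d!} \prod_{i=1}^t \mu_i^{e_i}. \]
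\end{lemma}

\begin{proof}
Compare \(F_i\) with the subspaces between \(F_{i-1}\) and \(F_i\).
The maximality of \(\mu_i\) shows that \(Y_i\) is balanced.
Comparing \(F_i\) with \(F_{i+1}\) gives \((n_i + n_{i+1})/(e_i+e_{i+1}) \leq \mu_i\), so \(\mu_{i+1} \leq \mu_i\).
As \(Y_t\) spans \(F_t/F_{t-1}\), we have \(\mu_t \geq 1\).

For the lower bound, choose a basis from \(Y_i\) one vector at a time.
After \(j\) choices, at least \(\mu_i(e_i - j)\) vectors lie outside their span.
So \(Y_i\) contains at least \(\mu_i^{e_i} e_i!\) ordered bases, and hence at least \(\mu_i^{e_i}\) bases.
Choosing a basis at each level gives a basis from \(X\).

For the upper bound, suppose that a basis from \(X\) has \(k_i\) vectors of level \(i\).
The partial sums \(S_i = \sum_{j \leq i} (k_j - e_j)\) satisfy \(S_i \leq 0\) and \(S_t = 0\).
Summation by parts gives
\[ \sum_i (k_i - e_i) \log \mu_i = \sum_{i<t} S_i (\log \mu_i - \log \mu_{i+1}) \leq 0. \]
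So the number of bases with these values of \(k_i\) is at most
\[ \prod_i \frac{(e_i\mu_i)^{k_i}}{k_i!} \leq \prod_i \mu_i^{e_i} \cdot \prod_i \frac{e_i^{k_i}}{k_i!}. \]
By the multinomial theorem, the last product sums to \(d^d/d!\) over all \(k_1 + \cdots + k_t = d\).
\end{proof}

We can now prove the lower bound.
The point is that one dominant exponent is dominant in each block separately.

\begin{proof}[Proof of Theorem~\ref{thm:der}, part 1]
Apply Lemma~\ref{lem:flag} to each \(Y_i\), and lift the resulting basis of \(F_i/F_{i-1}\) to \(F_i\).
Together, these lifts form a basis of \(K^d\), and they split the variables into blocks \(z^{(1)}, \ldots, z^{(t)}\).
On block \(i\), use the weights~\eqref{eq:lambda} with \(e = e_i\).

Let \(v\) have level \(i\), and let \(y\) be its image in \(Y_i\).
Then \(\ip{v,z}\) equals \(\ip{y, z^{(i)}}\) plus terms from earlier blocks.
By the choice of \(\prec\), we have \(\low(\ip{v,z}) = \ip{y, z^{(i)}}\).
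Since \(L_X\) divides the first form of \(E\), it follows that
\[ \prod_{i=1}^t L_{Y_i}(z^{(i)}) \quad \text{divides} \quad \low(E). \]

Let \(\alpha\) be the dominant exponent from Lemma~\ref{lem:certificate}, and fix \(i\).
View \(\low(E)\) as a polynomial in the variables outside block \(i\), and let \(A(z^{(i)})\) be the coefficient of \(\prod_{j \neq i} (z^{(j)})^{\alpha^{(j)}}\).
Then \(A\) is nonzero, homogeneous, and divisible by \(L_{Y_i}\).

Up to an additive constant, the function \(w\) for \(A\) is the function \(w\) for \(E\) with the other blocks fixed to those of \(\alpha\).
So \(\alpha^{(i)}\) is a dominant exponent of \(A\).
By Lemma~\ref{lem:dominant},
\[ \prod_j \bigl(\alpha^{(i)}_j + 1\bigr) \geq 2^{-2re_i^2} \mu_i^{e_i}. \]

Multiply over \(i\), and use \(\sum_i e_i^2 \leq d^2\) and Lemma~\ref{lem:bases}.
This gives
\[ \der(E) \geq 2^{-2rd^2} \prod_i \mu_i^{e_i} \geq 2^{-2rd^2}\, \frac{d!}{d^d}\, B(X) \geq 2^{-3rd^2} B(X). \qedhere \]
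\end{proof}

\begin{remark}
The same proof applies to sparse polynomials.
Let \(v_1, \ldots, v_m \in \Z^d\) be nonzero vectors spanning \(\Q^d\), with repetitions allowed.
Substituting \(x_k = e^{z_k}\), we see that every nonzero Laurent polynomial divisible by \(\prod_i (x^{v_i} - 1)\) has at least \(2^{-3d^2} B(X)\) terms.
The polynomials \(\prod_k (x_k - 1)^n\), with \(B(X) = n^d\), attain this order.
\end{remark}

\section{Upper Bounds}
\label{sec:upper}

We first show that Section~\ref{sec:general} is tight for every list \(X\).
The bound on \(\der(L_X)\) can also be deduced from zonotopal algebra~\cite{HR}.
We give a direct proof, which produces the exponential sum as well.

\begin{proof}[Proof of Theorem~\ref{thm:der}, part 2]
Take any basis adapted to Construction~\ref{cons:filtration}.
A variable from block \(i\) occurs only in the linear factors of level at least \(i\).
There are \(n_i + \cdots + n_t \leq d\mu_i\) such factors.
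So all exponents of \(L_X\) lie in a box of nonnegative integer vectors with a corner at the origin.
By Lemma~\ref{lem:bases}, the number of points in this box is at most
\[ \prod_i (d\mu_i + 1)^{e_i} \leq (2d)^d \prod_i \mu_i^{e_i} \leq (2d)^d B(X). \]
The exponents of every derivative of \(L_X\) lie in the same box, which bounds \(\der(L_X)\).

Finally, consider \(L_X(e^{z_1} - 1, \ldots, e^{z_d} - 1)\).
It is a combination of the exponentials \(e^{\ip{\beta,z}}\) with \(\beta\) in the box, and its first form is \(L_X\).
\end{proof}

This sum need not have vanishing line sums, which constrain its homogeneous components of all degrees.
For actual X-rays, the following bound comes from the pigeonhole argument of Alpers and Larman~\cite{AL}.
We repeat the argument to check that the directions can be taken balanced.

\begin{lemma}
Fix \(d \geq 2\).
For infinitely many \(m\), there are \(m\) balanced lattice directions and two distinct subsets of \(\Z^d\), of size \(O_d(m^{d+1} \log^d m)\), with the same X-rays in these directions.
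\end{lemma}

\begin{proof}
Take one vector from each pair \(\pm v\) of primitive integer vectors in \([-T,T]^d\), so \(m = \Theta_d(T^d)\).
The matrix \(M = \sum_v vv^{\mathsf T}/\abs{v}^2\) commutes with permutations and sign changes of the coordinates.
Hence, \(M = \frac md I\).
If \(P\) is the orthogonal projection onto a \(j\)-dimensional subspace, then this subspace contains at most \(\operatorname{tr}(PM) = jm/d\) of the vectors.
So the list is balanced.

Consider the subsets of \(\{1, \ldots, N\}^d\).
Each line in direction \(v\) that meets this box has a first point \(p\), for which \(p - v\) is outside the box.
So there are at most \(dTN^{d-1}\) such lines, and each contains at most \(N\) points.
The X-rays therefore take at most \((N+1)^{mdTN^{d-1}}\) values.
This is less than \(2^{N^d}\) for some \(N = O_d(mT\log m)\).
Thus, two distinct subsets have the same X-rays, and their size is at most \(N^d = O_d(m^{d+1}\log^d m)\).
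\end{proof}

For balanced lattice directions, the least size of a switching component thus has exponent between \(d\) and \(d+1\).

\begin{problem}
Determine this exponent, for any one value of \(d \geq 2\).
\end{problem}

Our last question concerns the constant in Theorem~\ref{thm:main}.
For the positive roots of \(A_d\), the Vandermonde determinant gives an \(X\)-null function with \((d+1)!\) points, while \(B(X) = (d+1)^{d-1}\).
So the constant must decay at least exponentially in \(d\).

\begin{problem}
For lattice directions, can the factor \(2^{-3d^2}\) in Theorem~\ref{thm:main} be replaced by \(2^{-O(d)}\)?
\end{problem}

\end{document}
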